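\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\QED}{\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Least Action Formula for \\ the Quantum Adiabatic Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We find a necessary and sufficient condition for the validity
of the adiabatic approximation for ground states, allowing a small
fraction of exceptional run times. It comes from an exact formula: the
mean square error, for a Cauchy distributed run time, is twice the
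minimum of a positive quadratic action. Neither a spectral gap nor
continuity of the Hamiltonian is assumed. For long times the formula
turns into a sum rule, which expresses the integral of the squared
error over all run times through instantaneous spectral data. As an
application we derive the Kibble--Zurek law, as an upper bound uniform
in the volume, for a system driven to a quantum critical point and
back, assuming only two equilibrium estimates.}
\end{quote}


\section{Introduction}

A quantum system whose Hamiltonian $H(s)$, $0\le s\le1$, is traversed
in a long time $t$ stays close to its instantaneous eigenstate. This
was shown by Born and Fock \cite{BF} and, in an operator setting, by
Kato \cite{Ka}. How long the time must be is a more delicate matter.
The textbook answer,
$t\gg|\langle\phi_m,\dot H\phi_0\rangle|/(E_m-E_0)^2$ in terms of the
eigenvectors $\phi_m$ and eigenvalues $E_m$, had been in use for
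decades when Marzlin and Sanders \cite{MS} and Tong et al.\ \cite{TSKO}
stressed that it is not sufficient. In the same period adiabatic quantum
computation made this a question about the running time of algorithms
\cite{AL}.

The rigorous estimates are one-sided. If the gap is at least $g$ and $H$
is twice differentiable, a time of order $g^{-3}$ suffices \cite{JRS}.
For Gevrey families $g^{-2}$ times a power of $\log(1/g)$ is enough
\cite{EH}, and for ground states Cunningham \cite{Cu} has recently
obtained $g^{-5/2}$ in general and $g^{-2}\log(1/g)$ for analytic
families. Without a gap there is the theorem of Avron and Elgart
\cite{AE}. For a given family these sufficient conditions may be far
from the known necessary ones \cite{BS,Ly}, while the criterion of
\cite{WP}, which works in both directions, retains the rapidly
oscillating dynamical phases. It has thus remained open what the
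adiabatic condition should be, if it is to be necessary, sufficient and
free of such phases; see \cite[Sec.~II]{AL} and \cite{Ch} for
discussions.

A related problem comes from many-body physics. For a system driven to a
quantum critical point, the Kibble--Zurek argument predicts that the
ground-state probability decays exponentially in the volume, at a rate
proportional to $t^{-d\nu/(1+z\nu)}$ \cite{ZDZ,Po,DPS}. This is
confirmed by solvable models \cite{Dz}. The volume-independent adiabatic
theorem of \cite{BDF} needs a gap which stays open, however, and we know
of no derivation of the exponent for general interacting systems.

Our tool is the idea by which Exner and Ichinose \cite{EI}, building on
Feldman \cite{Fe}, established Zeno dynamics. For a nonnegative
generator one first treats the dissipative evolution by quadratic forms.
One then continues analytically and reaches real time through the
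Poisson kernel. Finally, control of the norm turns the resulting weak
statement into a strong one, averaged over time. We apply this to the run
time of an adiabatic process and find that each step can be made an
\emph{identity}. The result is a least action formula,
Theorem~\ref{main}, which answers the first question for ground states,
up to exceptional run times; an example shows that these do occur. It
leads to a sum rule, Theorem~\ref{sum}, and to the Kibble--Zurek upper
bound, Theorem~\ref{kz}.

Several ingredients have relatives elsewhere. A dissipative propagator is
written as a Cauchy average of unitary ones in \cite{ALL}. Variational
principles for parabolic equations go back to Brezis and Ekeland
\cite{BE}, and our minimizer, the mean of a forward and a backward
solution, imitates the one used for nonreversible Markov chains in
\cite{GL}. For two levels the logarithmic part of the sum rule
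corresponds to a trace identity of the Zakharov--Shabat system
\cite{FT}.

The results are stated in Section~\ref{s-main}. Theorem~\ref{main} is
proved in Sections~\ref{s-proof} and \ref{s-lemma}, and the other two
theorems in Sections~\ref{s-sum} and \ref{s-kz}. Section~\ref{s-ex} uses
a spin in a rotating field to show the limits of what can be claimed.


\section{The main result}\label{s-main}

Let $\HH$ be a separable Hilbert space, with the inner product linear in
the second argument. We consider families
\begin{equation}\label{K}
 K(s)=H_0+B(s)\ge0,\qquad 0\le s\le1,
\end{equation}
where $H_0$ is a nonnegative self-adjoint operator and $B(\cdot)$ is a
strongly measurable, uniformly bounded family of self-adjoint operators.
The case to keep in mind is $K(s)=H(s)-\inf\sigma(H(s))$, the shift
removing the dynamical phase of the ground state.

For $\re\zeta\ge0$ let $u(s)=U_\zeta(s)f$ solve $\dot u=-\zeta K(s)u$,
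$u(0)=f$, in the sense that $u$ is continuous and
\begin{equation}\label{mild}
 u(s)=e^{-\zeta sH_0}f-\zeta\int_0^s e^{-\zeta(s-r)H_0}B(r)u(r)\,dr .
\end{equation}
The Schr\"odinger evolution with run time $t$ is obtained for
$\zeta=it$; negative $t$ corresponds to reversing the sign of the
Hamiltonian. Given unit vectors $\psi_0$ and $\psi_1$, the error and the
fidelity are
$$
 \delta(t):=\|U_{it}(1)\psi_0-\psi_1\|,\qquad
 F(t):=|\langle\psi_1,U_{it}(1)\psi_0\rangle|^2 .
$$
If $\psi_0$ is a ground state and $\psi_1$ its parallel transport to
$s=1$, the adiabatic approximation is the assertion that $\delta(t)$ is
small. We measure sets of run times by the probability
$$
 d\mu_T(t):=\frac1\pi\,\frac{T\,dt}{T^2+t^2},\qquad T>0,
$$
which on $[0,T]$ is within a factor of two of $dt/\pi T$.

Next we define the action. Let $\VV=D[H_0^{1/2}]$ with the graph norm, so
that $\VV\subset\HH\subset\VV^*$. The operators $K(s)^{1/2}$ are
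uniformly bounded from $\VV$ to $\HH$, and by duality from $\HH$ to
$\VV^*$. Denote by $\WW$ the space of $\chi\in L^2([0,1];\VV)$ with
$\dot\chi\in L^2([0,1];\VV^*)$. Its elements are continuous in $\HH$, and
for $\chi_1,\chi_2\in\WW$ one has \cite[Chap.~XVIII, \S1]{DL}
\begin{equation}\label{prod}
 \langle\chi_1,\chi_2\rangle\big|_a^b=\int_a^b\big(
 \langle\dot\chi_1,\chi_2\rangle+\langle\chi_1,\dot\chi_2\rangle\big)ds .
\end{equation}
A \emph{trial pair} consists of $\chi\in\WW$ and $\xi\in L^2([0,1];\HH)$
with $\dot\chi=K^{1/2}\xi$; one should think of $\xi$ as
$K^{-1/2}\dot\chi$. Its action is
\begin{align}
 S_T(\chi,\xi):={}&\|\chi(0)-\psi_0\|^2+\|\chi(1)-\psi_1\|^2 \nonumber\\
 &+\int_0^1\Big(T\,\|K(s)^{1/2}\chi(s)\|^2
   +\frac1T\,\|\xi(s)\|^2\Big)ds, \label{action}
\end{align}
and $\cS(T)$ denotes the infimum over all trial pairs. A trial path thus
pays for its energy and for its speed, and no oscillating factor is
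present.

\begin{theorem}\label{main}
For every family (\ref{K}), all unit vectors $\psi_0,\psi_1$ and every
$T>0$, the infimum $\cS(T)$ is attained and
\begin{equation}\label{formula}
 \int_\R\delta(t)^2\,d\mu_T(t)=2\,\cS(T).
\end{equation}
Moreover, for every $\varepsilon>0$,
\begin{equation}\label{two}
 \mu_T\{\delta>\varepsilon\}\le\frac{2\cS(T)}{\varepsilon^2},\qquad
 \mu_T\{\delta\le\varepsilon\}\le\frac{2\varepsilon}{\varepsilon+\cS(T)}.
\end{equation}
\end{theorem}

\noindent So the approximation is accurate for most run times of order
$T$ if $\cS(T)$ is small, and for few of them otherwise. As the constants
are universal, the system may change together with $T$, as it does in
computational problems.

\begin{corollary}\label{iff}
Take any sequence of Hilbert spaces, families (\ref{K}), pairs of unit
vectors and times $T_n>0$, with errors $\delta_n$ and least actions
$\cS_n$. The following are equivalent as $n\to\infty$:\\[.2em]
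(i) $\cS_n(T_n)\to0$;\\[.1em]
(ii) the functions $\theta\mapsto\delta_n(\theta T_n)$ tend to zero in
$L^2_{\rm loc}(\R)$;\\[.1em]
(iii) they tend to zero in measure on some set of positive Lebesgue
measure, for instance on a short interval around $\theta=1$.
\end{corollary}

For large $T$ the least action can be computed. Call
$\psi\in W^{1,2}([0,1];\HH)$ a \emph{ground-state curve} if
$\|\psi(s)\|=1$ and
$$
 K(s)\psi(s)=0,\qquad \dot\psi(s)\perp\ker K(s)\qquad\mbox{for a.e. }s .
$$
The second condition is parallel transport, and it fixes Berry's phase.
The kernel may have any dimension, which may vary, and zero need not be
isolated in the spectrum. With the help of the spectral theorem we put
$$
 \cA:=\int_0^1\|K(s)^{-1/2}\dot\psi(s)\|^2\,ds\in[0,\infty].
$$
For a smooth $H$ with discrete spectrum and a simple ground state, the
integrand is
$\sum_{m\ge1}|\langle\phi_m,\dot H\phi_0\rangle|^2/(E_m-E_0)^3$.

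\begin{theorem}\label{sum}
Let $\psi$ be a ground-state curve, $\psi_0=\psi(0)$ and
$\psi_1=\psi(1)$. Then\\[.2em]
(i) $\cS(T)\le\cA/T$ and
$\cS(T)\le3\int_0^1\|(I+TK)^{-1/2}\dot\psi\|^2\,ds$ for all
$T>0$;\\[.1em]
(ii) $T\cS(T)$ increases to $\cA$ as $T\to\infty$ and, whether $\cA$ is
finite or not,
\begin{equation}\label{sumrule}
 \int_\R\delta(t)^2\,dt=2\pi\cA\,;
\end{equation}
(iii) the fidelity satisfies
\begin{equation}\label{logrule}
 \int_\R\log\frac1{F(t)}\,dt\le2\pi\cA ,
\end{equation}
and the constant $2\pi$ cannot be lowered.
\end{theorem}

Both sides of (\ref{logrule}) are additive over independent subsystems,
which makes the inequality useful in large volume. Consider Hermitian
matrices $H(\lambda)=H_c+\lambda V$, $0\le\lambda\le1$, where $\lambda=0$
is to be the critical point. Suppose that for $\lambda>0$ the lowest
eigenvalue $E(\lambda)$ is simple, with a gap $g(\lambda)$ above it. The
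system starts in the ground state of $H(1)$, and $\lambda$ is lowered at
the speed $1/t$. Let $F_\rho(t)$ be the probability of the instantaneous
ground state when $\lambda$ reaches $\rho>0$. Let $F_\circ(t)$ be the
probability of the initial state after $\lambda$ has gone down to zero
and returned to one at the same speed, the ``quench echo'' of \cite{QZ}.

\begin{theorem}\label{kz}
Let $a,N,\gamma>0$, $\,0\le\alpha<1$ and $\alpha+2\gamma>1$. Assume that
\begin{equation}\label{equil}
 g(\lambda)\ge a^{-1}\lambda^{\gamma},\qquad
 -E''(\lambda)\le aN\lambda^{-\alpha},\qquad 0<\lambda\le1 .
\end{equation}
Then there is a $C$, depending only on $a,\alpha,\gamma$, such that for
$T\ge1$ and $0<\rho<1$
\begin{align}
 \frac1T\int_0^T\frac1N\log\frac1{F_\rho(t)}\,dt
 &\le C\,T^{-1}\rho^{1-\alpha-2\gamma}, \label{kz1}\\
 \frac1T\int_0^T\frac1N\log\frac1{F_\circ(t)}\,dt
 &\le C\,T^{-(2-\alpha-\gamma)/(1+\gamma)}. \label{kz2}
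\end{align}
\end{theorem}

Some comments on the meaning and scope of these statements are in order.

\begin{remark}
{\rm Every trial pair bounds $\cS(T)$ from above. Lower bounds are
obtained in the same way, because by Lemma~\ref{key} below the least
actions for $(\psi_0,\psi_1)$ and $(-\psi_0,\psi_1)$ add up to $2$. Both
success and failure can therefore be certified without solving an
evolution equation.}
\end{remark}

\begin{remark}
{\rm The sum rule decides the status of the textbook criterion. That
criterion reads $t\gg t_*:=\mathrm{ess\,sup}\,\|K^{-1}\dot\psi\|$. If
$L=\int_0^1\|\dot\psi\|\,ds$ is the length of the curve, the Schwarz
inequality gives $\cA\le Lt_*$. Hence
$$
 |\{t\in\R:\ \delta(t)>\varepsilon\}|\le2\pi Lt_*/\varepsilon^2 .
$$
However irregular $H$ is, resonances can move the failures to arbitrarily
long run times, but they cannot change the total (\ref{sumrule}). For a
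curve of constant speed with a gap $g$ we have $\cA\le L^2/g$. This is
the cost of the method of Boixo, Knill and Somma \cite{BKS}, which
randomizes the duration of each of many steps; here the evolution is the
ordinary one and only its total duration is random.}
\end{remark}

\begin{remark}
{\rm In Theorem~\ref{kz}, $N$ is the volume, $\alpha$ the specific heat
exponent and $\gamma=z\nu$. Under the hyperscaling relation
$2-\alpha=(d+z)\nu$ the right-hand sides become
$$
 C\,\frac{\rho^{d\nu}}{T\rho^{1+z\nu}}\qquad\mbox{and}\qquad
 C\,T^{-d\nu/(1+z\nu)} .
$$
The first says that the loss per correlation volume is small until the
freeze-out point $\rho\sim T^{-1/(1+z\nu)}$ is approached. The second is
the Kibble--Zurek law. No integrability, locality or sign condition is
used. We stress that (\ref{equil}) is a hypothesis, and that we prove
neither a lower bound nor an estimate for a passage to the other side of
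the transition.}
\end{remark}


\section{Proof of Theorem~\ref{main}}\label{s-proof}

(a) We begin with the propagator. Iteration of (\ref{mild}) converges
locally uniformly in $\zeta$. Hence the solution exists and is unique,
and $\zeta\mapsto U_\zeta(s)f$ is continuous for $\re\zeta\ge0$ and
holomorphic for $\re\zeta>0$.

Let $\Pi_n$ be the spectral projection of $H_0$ for $[0,n]$. By
(\ref{mild}), $\Pi_nu$ is absolutely continuous with derivative
$-\zeta(H_0\Pi_nu+\Pi_nBu)$, so
\begin{align*}
 \|\Pi_nu(s)\|^2+2(\re\zeta)&\int_0^s\|H_0^{1/2}\Pi_nu\|^2dr\\
 &=\|\Pi_nf\|^2-2\,\re\Big(\zeta\int_0^s\langle\Pi_nu,Bu\rangle\,dr\Big).
\end{align*}
Let $n\to\infty$. For $\re\zeta=0$ we get $\|u(s)\|=\|f\|$. For
$\re\zeta>0$ monotone convergence gives $u\in L^2([0,1];\VV)$. It follows
that $u\in\WW$, $\dot u=-\zeta Ku$ and
\begin{equation}\label{energy}
 \|u(s)\|^2+2(\re\zeta)\int_0^s\|K^{1/2}u\|^2dr=\|f\|^2 .
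\end{equation}
In particular, the amplitude
$$
 A(\zeta):=\langle\psi_1,U_\zeta(1)\psi_0\rangle
$$
is holomorphic in the right half-plane, continuous up to its boundary,
and bounded by one. On the positive axis it is described by the following
lemma, which is proved in Section~\ref{s-lemma}.

\begin{lemma}\label{key}
Let $v_T(s)=U_T(s)\psi_0$, and let $w_T\in\WW$ solve $\dot w=TKw$,
$w(1)=\psi_1$. Then $S_T$ attains its minimum at
$$
 \chi_T=\tfrac12(w_T+v_T),\qquad \xi_T=\tfrac T2K^{1/2}(w_T-v_T),
$$
and $\cS(T)=1-\re A(T)$.
\end{lemma}

\noindent(b) Now we pass to real time. Any bounded holomorphic function
$\Phi$ on the half-plane which is continuous up to the boundary satisfies
the Poisson formula and Jensen's inequality \cite[Chaps.~I, II]{Ga},
\begin{equation}\label{poisson}
 \Phi(T)=\int_\R\Phi(it)\,d\mu_T(t),\qquad
 \log|\Phi(T)|\le\int_\R\log|\Phi(it)|\,d\mu_T(t).
\end{equation}
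Since $U_{it}(1)$ preserves the norm, $\delta(t)^2=2(1-\re A(it))$. The
Poisson formula for $A$ and Lemma~\ref{key} then give (\ref{formula}).
The first bound in (\ref{two}) follows by Chebyshev's inequality.

For the second one put $h=1-A$ and $\Phi=\varepsilon/(\varepsilon+h)$.
As $\re h\ge0$, we have $|\Phi|\le1$ and $\re\Phi\ge0$. If
$\delta(t)\le\varepsilon$, then $|h(it)|\le\varepsilon$, and therefore
$\re\Phi(it)\ge\frac12$. Consequently,
$$
 \tfrac12\,\mu_T\{\delta\le\varepsilon\}\le\re\Phi(T)
 \le\frac{\varepsilon}{\varepsilon+\re h(T)}
 =\frac{\varepsilon}{\varepsilon+\cS(T)} .
$$
This proves the theorem. \QED

\medskip\noindent
\emph{Proof of Corollary~\ref{iff}:} The substitution $t=\theta T_n$
turns $\mu_{T_n}$ into $\mu_1$, so (i) implies (ii) by (\ref{formula}).
Clearly (ii) implies (iii). If (iii) holds on a set $M$, then
$\liminf\mu_{T_n}\{\delta_n\le\varepsilon\}\ge\mu_1(M)>0$ for every
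$\varepsilon>0$. By (\ref{two}),
$\limsup\cS_n(T_n)\le2\varepsilon/\mu_1(M)$, which gives (i). \QED


\section{Proof of Lemma~\ref{key}}\label{s-lemma}

We fix $T$ and drop it from $v_T$, $w_T$, $\chi_T$ and $\xi_T$.

\smallskip\noindent\emph{I.} The backward solution $w$ is obtained by
applying part (a) of Section~\ref{s-proof} to the family $K(1-s)$. By
(\ref{prod}) the product $\langle w,v\rangle$ is constant, whence
\begin{equation}\label{const}
 \langle w(0),\psi_0\rangle=\langle\psi_1,v(1)\rangle=A(T).
\end{equation}
Put $p=\frac12(w-v)$. The equations for $v$ and $w$ become
\begin{equation}\label{EL}
 \dot\chi=TKp,\qquad \dot p=TK\chi,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
 \chi(0)-\psi_0=p(0),\qquad \chi(1)-\psi_1=-p(1).
\end{equation}
Since $\xi=TK^{1/2}p$, the first equation in (\ref{EL}) says that
$(\chi,\xi)$ is a trial pair.

\smallskip\noindent\emph{II.} Trial pairs form a linear space, so any
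other one is $(\chi+\eta,\xi+\sigma)$ with $\dot\eta=K^{1/2}\sigma$. Its
action is the sum of $S_T(\chi,\xi)$, a nonnegative quadratic form in
$(\eta,\sigma)$, and a cross term. By (\ref{bc}) the cross term is twice
the real part of
$$
 \langle p(0),\eta(0)\rangle-\langle p(1),\eta(1)\rangle
 +\int_0^1\big(T\langle K^{1/2}\chi,K^{1/2}\eta\rangle
 +\langle K^{1/2}p,\sigma\rangle\big)ds .
$$
By (\ref{EL}) the integrand equals
$\langle\dot p,\eta\rangle+\langle p,\dot\eta\rangle$, so the whole
expression vanishes by (\ref{prod}). Thus $(\chi,\xi)$ is a minimizer.

\smallskip\noindent\emph{III.} To find the minimum, apply (\ref{prod}) to
$p$ and $\chi$:
$$
 \langle p,\chi\rangle\big|_0^1
 =T\int_0^1\big(\|K^{1/2}\chi\|^2+\|K^{1/2}p\|^2\big)ds .
$$
The right-hand side is the integral in (\ref{action}). Using (\ref{bc})
and then (\ref{const}) we get
\begin{align*}
 \cS(T)&=\|p(0)\|^2+\|p(1)\|^2+\langle p,\chi\rangle\big|_0^1
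 =\langle p(1),\psi_1\rangle-\langle p(0),\psi_0\rangle\\
 &=\tfrac12\big(1-\overline{A(T)}\big)+\tfrac12\big(1-A(T)\big),
\end{align*}
as claimed. \QED


\section{The sum rule}\label{s-sum}

Here we prove Theorem~\ref{sum}. Note that $H_0\psi=-B\psi$ is bounded,
so $\psi\in\WW$.

\smallskip\noindent(i) If $\cA<\infty$, then $(\psi,K^{-1/2}\dot\psi)$ is
a trial pair with action $\cA/T$, which gives the first bound. For the
second one put
$$
 \cA_T:=\int_0^1\|(I+TK)^{-1/2}\dot\psi\|^2ds,\qquad
 m:=\max_s\big(1-\re\langle\psi(s),v_T(s)\rangle\big).
$$
From $1-m\le\|v_T(s)\|\le1$ and (\ref{energy}) we infer that
$$
 \|v_T(s)-\psi(s)\|^2\le2m,\qquad
 T\int_0^1\|K^{1/2}v_T\|^2ds=\tfrac12\big(1-\|v_T(1)\|^2\big)\le m .
$$
Since $K\psi=0$ and $\dot\psi\perp\psi$, (\ref{prod}) gives
$\frac{d}{ds}\langle\psi,v_T\rangle=\langle\dot\psi,v_T-\psi\rangle$.
Hence, by the Schwarz inequality,
$$
 m\le\cA_T^{1/2}\Big(\int_0^1\big(\|v_T-\psi\|^2
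 +T\|K^{1/2}v_T\|^2\big)ds\Big)^{1/2}\le(3m\cA_T)^{1/2}.
$$
Thus $\cS(T)=1-\re A(T)\le m\le3\cA_T$.

\smallskip\noindent(ii) By (\ref{formula}) and monotone convergence,
$$
 T\cS(T)=\frac1{2\pi}\int_\R\frac{T^2}{T^2+t^2}\,\delta(t)^2dt
 \ \nearrow\ \Sigma:=\frac1{2\pi}\int_\R\delta(t)^2dt .
$$
We know from (i) that $\Sigma\le\cA$. It remains to prove $\cA\le\Sigma$
when $\Sigma<\infty$.

Because $\dot\psi\perp\ker K$, dominated convergence gives $\cA_T\to0$ as
$T\to\infty$. By the estimates in (i), $v_T\to\psi$ uniformly on $[0,1]$.
Reflecting the interval we get the same for $w_T$, and hence for the
minimizers $\chi_T$. Furthermore,
$\int_0^1\|\xi_T\|^2ds\le T\cS(T)\le\Sigma$. Along a sequence, therefore,
$\xi_T$ converges weakly in $L^2([0,1];\HH)$ to some $\xi$ with
$\int_0^1\|\xi\|^2ds\le\Sigma$. Passing to the limit in the integrated
form of $\dot\chi_T=K^{1/2}\xi_T$, we find
$$
 \langle\varphi,\psi(s)-\psi(0)\rangle
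 =\int_0^s\langle K(r)^{1/2}\varphi,\xi(r)\rangle\,dr,
 \qquad\varphi\in\VV .
$$
Differentiate this for $\varphi$ in a countable dense subset of $\VV$.
It follows that for a.e.\ $s$ we have
$\langle\varphi,\dot\psi(s)\rangle=\langle K(s)^{1/2}\varphi,\xi(s)\rangle$
for all $\varphi\in\VV$. Since $K(s)^{1/2}$ is self-adjoint on $\VV$,
this means that $\xi(s)\in\VV$ and $K(s)^{1/2}\xi(s)=\dot\psi(s)$. So
$\|K(s)^{-1/2}\dot\psi(s)\|\le\|\xi(s)\|$, and $\cA\le\Sigma$.

\smallskip\noindent(iii) We may assume $\cA<\infty$. By (i) and
Lemma~\ref{key},
\begin{equation}\label{Alow}
 |A(T)|\ge1-\cA/T,\qquad T>0 .
\end{equation}
As $F(t)=|A(it)|^2\le1$, Jensen's inequality (\ref{poisson}) gives for
$T>\cA$
$$
 \int_\R\frac{T^2}{T^2+t^2}\,\log\frac1{F(t)}\,dt
 \le-2\pi T\log(1-\cA/T).
$$
Letting $T\to\infty$ we obtain (\ref{logrule}). Sharpness of the constant
is checked in Section~\ref{s-ex}. \QED


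\section{The approach to a critical point}\label{s-kz}

In this section we prove Theorem~\ref{kz}. The preceding results are used
on $s$-intervals of other lengths, which amounts to rescaling $s$ and
$K$; the quantity $\cA$ is unchanged by this.

Inequality (\ref{Alow}) is empty for $T\le\cA$, and this is the range of
interest when the volume is large. The following substitute takes its
place.

\begin{lemma}\label{slit}
Let $\Phi$ be holomorphic for $\re\zeta>0$ with $|\Phi|\le1$. Suppose
that $|\Phi(x)|\ge1-\cA/x$ for all $x>0$, where $\cA<\infty$. Then for
every $T>0$ there is a $\tau\in[T,2T]$ with
$\log(1/|\Phi(\tau)|)\le2\cA/T$.
\end{lemma}
\emph{Proof:} The function $G=-\log|\Phi|$ is nonnegative and
superharmonic, and $\limsup_{x\to\infty}xG(x)\le\cA$. Its minimum $m$ on
$[T,2T]$ is finite. We compare $G$ with
$$
 h(\zeta)=\frac1T\int_T^{2T}\log\Big|\frac{\zeta+y}{\zeta-y}\Big|\,dy .
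$$
This function is continuous in the closed half-plane and harmonic in the
open one away from $[T,2T]$. It vanishes on the imaginary axis and at
infinity, and on $[T,2T]$ it is at most $1+\log8<4$. The minimum
principle in the slit half-plane gives $G\ge mh/4$. Since $xh(x)\to3T$ as
$x\to\infty$, we conclude that $3mT/4\le\cA$. \QED

\medskip\noindent
\emph{Proof of Theorem~\ref{kz}:} We write $s=1-\lambda$ and
$K=H(\lambda)-E(\lambda)$. Dots denote derivatives in $s$, primes those
in $\lambda$, and $C$ stands for constants depending only on
$a,\alpha,\gamma$.

Let $\psi$ be the parallel transported ground state. Perturbation theory
gives $-E''=2\|K^{1/2}\dot\psi\|^2$, an identity used to bound path
lengths in \cite{CXS}. Hence the part $\rho\le\lambda\le1$ of the curve
has
\begin{equation}\label{Arho}
 \cA(\rho):=\int_0^{1-\rho}\|K^{-1/2}\dot\psi\|^2ds
 \le\int_\rho^1\frac{-E''(\lambda)}{2g(\lambda)^2}\,d\lambda
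 \le CN\rho^{1-\alpha-2\gamma}.
\end{equation}
Together with (\ref{logrule}) this proves (\ref{kz1}).

To prove (\ref{kz2}) choose $\rho=\frac13T^{-1/(1+\gamma)}$. By
(\ref{Alow}), Lemma~\ref{slit} applies to the amplitude
$\langle\psi(1-\rho),U_\zeta(1-\rho)\psi(0)\rangle$. It provides a
$\tau\in[T,2T]$ such that $v(s)=U_\tau(s)\psi(0)$ satisfies
\begin{equation}\label{ell}
 \ell:=\log\frac1{\|v(1-\rho)\|}\le\frac{2\cA(\rho)}T
 \le CN\rho^{2-\alpha-\gamma}.
\end{equation}

We carry this bound up to the critical point by the logarithmic convexity
argument of Agmon and Nirenberg \cite{AN}. Put $\hat v=v/\|v\|$ and
$\Lambda=\langle\hat v,K\hat v\rangle\ge0$. For $s<1$ we have
$$
 \frac d{ds}\log\|v\|=-\tau\Lambda,\qquad
 \dot\Lambda=-2\tau\|(K-\Lambda)\hat v\|^2
 +\langle\hat v,\dot K\hat v\rangle ,
$$
where $\dot K=E'(\lambda)-V$. For $0<\lambda\le1-\rho$ the inequality
$H(\lambda+\rho)\ge E(\lambda+\rho)$ and (\ref{equil}) give
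$$
 \rho\,\langle\hat v,\dot K\hat v\rangle
 \le\Lambda+E(\lambda)+\rho E'(\lambda)-E(\lambda+\rho)
 \le\Lambda+D,\qquad D:=\frac{aN\rho^{2-\alpha}}{1-\alpha}.
$$
Therefore $\dot\Lambda\le(\Lambda+D)/\rho$ for $1-2\rho\le s<1$. Since
$\tau\int_0^{1-\rho}\Lambda\,ds=\ell$, there is an
$s_1\in[1-2\rho,1-\rho]$ with $\Lambda(s_1)\le\ell/(\tau\rho)$. By
Gronwall's lemma, $\Lambda\le e^2(\ell/(\tau\rho)+D)$ on $[s_1,1)$. Using
(\ref{ell}) and $\tau\le2T\le2\rho^{-1-\gamma}$ we arrive at
\begin{equation}\label{vlow}
 \log\frac1{\|v(1)\|}=\ell+\tau\int_{1-\rho}^1\Lambda\,ds
 \le(1+e^2)\ell+e^2\tau\rho D\le CN\rho^{2-\alpha-\gamma}.
\end{equation}

Finally, let $A_\circ(\zeta)$ be the amplitude of the round trip, that
is, of the family with $\lambda=|1-s|$, $0\le s\le2$, and with both
vectors equal to $\psi(0)$. Then $F_\circ(t)=|A_\circ(it)|^2$. For real
$\zeta$ the propagator of the way back is the adjoint of that of the way
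down, so $A_\circ(\tau)=\|v(1)\|^2$. The density of $\mu_\tau$ on $[0,T]$
is at least $2/(5\pi T)$. Jensen's inequality (\ref{poisson}) thus yields
$$
 \frac1T\int_0^T\log\frac1{F_\circ(t)}\,dt
 \le\frac{5\pi}2\int_\R\log\frac1{F_\circ(t)}\,d\mu_\tau(t)
 \le10\pi\log\frac1{\|v(1)\|},
$$
and (\ref{kz2}) follows from (\ref{vlow}) and the choice of $\rho$. \QED


\section{An example}\label{s-ex}

We close with a spin in a rotating field, the model behind the objections
of \cite{MS,TSKO}. Fix $r,g>0$ and $\omega\in\R$. Let $e_0(s),e_1(s)$ be
an orthonormal frame in $\mathbb C^2$ which solves
$$
 \dot e_0=re^{-i\omega s}e_1,\qquad \dot e_1=-re^{i\omega s}e_0 ,
$$
and let $K(s)$ be $g$ times the projection onto $e_1(s)$. Then $\psi=e_0$
is a ground-state curve with $L=r$, $t_*=r/g$ and $\cA=Lt_*=r^2/g$.

Put $\Delta=(tg-\omega)/2$ and $\Omega=(r^2+\Delta^2)^{1/2}$. With
$u=xe_0+ye^{-i\omega s}e_1$ the Schr\"odinger equation becomes
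$\dot x=ry$, $\dot y=-rx-2i\Delta y$, and so
\begin{equation}\label{rabi}
 A(it)=e^{-i\Delta}\Big(\cos\Omega+i\,\frac\Delta\Omega\sin\Omega\Big),
 \qquad 1-F(t)=\frac{r^2}{\Omega^2}\sin^2\Omega .
\end{equation}
Four conclusions can be drawn.

\smallskip\noindent(a) \emph{Exceptional run times exist.} Take $r=\pi/2$
and a large $t$. For $\omega=0$ the error $\delta(t)$ is small, while for
$\omega=tg$ we have $F(t)=0$. The gap and the moduli of the matrix
elements of $\dot K$ are the same in both cases, so no condition on these
data can decide a single run time. In both cases $\cS(t)\le r^2/(gt)$ is
small.

\smallskip\noindent(b) \emph{The constant in (\ref{logrule}) is sharp.}
We have $\log(1/F)\ge1-F$, and by dominated convergence
$$
 \frac1\cA\int_\R(1-F(t))\,dt
 =2\int_\R\frac{\sin^2\Omega}{\Omega^2}\,d\Delta\longrightarrow2\pi
 \qquad\mbox{as }r\to0 .
$$

\smallskip\noindent(c) \emph{Necessity concerns the state vector with its
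phase.} For $\omega=0$ and $r\ll tg\ll r^2$, formula (\ref{rabi}) shows
that $F(t)$ is close to one. The phase, however, is off by about
$r^2/(tg)$. For the transition probability alone, smallness of $\cS$ is
therefore only sufficient.

\smallskip\noindent(d) \emph{Positivity of $K$ cannot be dropped.} Take
$r=\pi/2$ and $\omega=0$, so that $\psi(1)\perp\psi(0)$. Replace $K(s)$
by $K_n(s)=\mathrm{sgn}(\sin ns)K(s)$. The quantity $\cA$, computed with
$|K_n|$, stays the same. On the other hand $\int_0^sK_n\,dr\to0$
uniformly in $s$, and an integration by parts gives $U_{it}(1)\to I$ as
$n\to\infty$. Hence $\delta(t)\to\sqrt2$ for every $t$, and by Fatou's
lemma the left-hand side of (\ref{sumrule}) tends to infinity.


\end{document}
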